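\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\BQ{{\mathbb Q}}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\BH{{\mathbb H}}
\def\ib{{\mathbf i}}
\def\HH{\mathrm{H}}
\def\Hdg{\mathrm{Hdg}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\NS{\mathrm{NS}}
\def\GL{\mathrm{GL}}
\def\tr{\mathrm{tr}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sect}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Sheaves on non-algebraic Complex Tori]{Coherent Sheaves and Hodge Groups of non-algebraic Complex Tori}
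\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a simple complex torus of dimension at least $3$ that is not an abelian variety. We prove that, unless $T$ is of Kuga--Satake type, every reflexive sheaf on $T$ is a vector bundle and becomes a successive extension of line bundles after an isogeny. This conclusion holds whenever $\dim T$ is not a power of $2$, and whenever $T$ is $2$-simple. For all these tori we determine which Hodge classes come from coherent sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $T=V/\Lambda$ is a complex torus of dimension $g$. We treat $V=\Lambda\otimes\BR$ as a real vector space, on which multiplication by $\ib=\sqrt{-1}$ is an operator $J$, and we identify $\HH^k(T,\BR)$ with the space $\wedge^kV^*$ of constant forms. Multiplication by a positive integer $n$ on $T$ is denoted by $[n]$, and the N\'eron--Severi group by $\NS(T)$. A nonzero torus is {\sl simple} if it has no subtori besides $0$ and itself. The {\sl composition factors} of $T$ are the successive quotients in a maximal chain of subtori; up to isogeny and order they do not depend on the chain. All sheaves are coherent analytic sheaves.

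The {\sl Hodge group} $\Hdg(T)$ is the smallest algebraic $\BQ$-subgroup of $\GL(\Lambda\otimes\BQ)$ whose real points include the circle $\exp(\BR J)$. Let $\fg\subset\End_{\BR}(V)$ be its real Lie algebra. Following Campana \cite{Campana} and Zarhin \cite{Z}, we call $T$ {\sl $2$-simple} if the $(2,0)$-part of every rational Hodge substructure of $\HH^2(T,\BQ)$ is either zero or all of $\HH^{2,0}(T)$. Zarhin proved that a $2$-simple torus of dimension $\ge3$ is simple \cite[Theorem 1.7]{Z}, and studied its endomorphisms and its Hodge group.

We will show that the Hodge group also controls the sheaves on a non-algebraic torus. Line bundles are described by the Appell--Humbert theorem, and the problem is to find out what else there is.

\begin{defn}
A sheaf $E$ on $T$ is {\sl potentially triangular} if it is locally free and, for some $n$, the bundle $[n]^*E$ has a filtration by subbundles whose successive quotients are line bundles.
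\end{defn}

In dimension $2$ there is much else: Elencwajg and Forster \cite{EF} and B\u anic\u a and Le Potier \cite{BL} constructed bundles of rank $2$ without subsheaves of rank $1$. In dimension $\ge 3$, Voisin \cite{Voisin} treated the case where $\NS(T)=0$ and all Hodge classes of degree $4$ are orthogonal to $\omega^{g-2}$ for some K\"ahler class $\omega$. This gave her counterexample to the K\"ahler version of the Hodge conjecture. Verbitsky \cite{Vtori} described the sheaves on simple tori without Hodge classes of degrees $2$ and $4$. In both works the hypotheses force equality in the Bogomolov inequality. We make no assumption on Hodge classes, and find that exceptions are confined to one explicit class of tori.

For a nondegenerate real quadratic space $U$, we embed $\so(U)$ in the even Clifford algebra $C^+(U)$ as the span of the products of two orthogonal vectors. A representation of $\so(U)$ is {\sl spinorial} if it comes from a $C^+(U)$-module.

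\begin{defn}
\label{KS}
A simple torus $T$ is {\sl of Kuga--Satake type} if
$$\fg\cong\so(U_1)\oplus\dots\oplus\so(U_t)$$
for real quadratic spaces $U_i$ of one and the same dimension $N\ge2$, in such a way that:
\begin{itemize}
\item[(a)] each $\so(U_i)$ acts spinorially on $V$;
\item[(b)] $J=u_1u_2$ for orthogonal vectors $u_1,u_2\in U_1$ with $u_1^2=u_2^2=1$;
\item[(c)] $U_1\oplus\dots\oplus U_t$ has signature $(3,tN-3)$.
\end{itemize}
\end{defn}

The model is the construction of Kuga and Satake \cite{KS}, applied to the second cohomology of a non-projective K3 surface. The case $t>1$ is modelled on surfaces with real or Salem multiplication \cite{BGS}.

\begin{thm}
\label{main}
Let $T$ be a simple complex torus of dimension $g\ge3$ that is not an abelian variety. Suppose that some reflexive sheaf on $T$ is not potentially triangular. Then:
\begin{itemize}
\item[(i)] $T$ is of Kuga--Satake type.
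\item[(ii)] $g$ is a power of $2$.
\item[(iii)] $T$ is not $2$-simple.
\end{itemize}
\end{thm}

\begin{rems}
\begin{itemize}
\item[(i)] Tori of Kuga--Satake type are rare. Condition (a) gives $N\le2\log_2g+4$, and the conjugacy class of $J$ has complex dimension $N-2$. So these tori lie in countably many families of dimension at most $2\log_2g+2$, while all tori depend on $g^2$ parameters.
\item[(ii)] The exception cannot be removed. Markman \cite[Section 1.4]{Markman} constructed a sheaf with $c_2\ne0$ on each member of a five-dimensional family of four-dimensional tori. The very general member is simple, with $\fg=\so(3,4)$ and $\NS=0$.
\item[(iii)] The theorem gives a necessary condition. We do not decide which tori of Kuga--Satake type actually carry a reflexive sheaf that is not potentially triangular.
\end{itemize}
\end{rems}

The positive part of Theorem \ref{main} persists under extensions.

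\begin{thm}
\label{general}
Let $T$ be a nonzero complex torus. Suppose that each composition factor of $T$ has dimension $\ge3$, is not an abelian variety, and satisfies at least one of the following conditions: it is not of Kuga--Satake type; its dimension is not a power of $2$; it is $2$-simple.

Then every reflexive sheaf on $T$ is potentially triangular.
\end{thm}

\begin{cor}
\label{consequences}
Let $T$ be as in Theorem \ref{general}.
\begin{itemize}
\item[(i)] If $T$ is simple, then the $\BQ$-span of the Chern classes of all sheaves on $T$ is the sum of $\HH^{2g}(T,\BQ)$ and the $\BQ$-subalgebra generated by $\NS(T)$.
\item[(ii)] The ideal sheaf of a point of $T$ is not a quotient of a vector bundle.
\item[(iii)] Let $\phi:X\to T$ be a surjective projective morphism from a reduced irreducible compact complex space. Then there are $n$ and a meromorphic map $s:T\dashrightarrow X$ with $\phi\circ s=[n]$.
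\end{itemize}
\end{cor}

Thus, on a simple non-algebraic torus whose dimension is not a power of $2$, {\sl every} Hodge class of degree $<2g$ that is not a polynomial in divisor classes is a counterexample to the K\"ahler version of the Hodge conjecture. The results also apply to all the non-algebraic $2$-simple tori of dimension $\ge 3$ constructed in \cite{Z}, many of which have large N\'eron--Severi groups.

Section \ref{reflexive} reduces the problem to finding line subsheaves. In Section \ref{curvature} we prove that the curvature of a Hermite--Einstein metric on a sheaf without subsheaves of smaller rank cannot split along a decomposition of $V$. In Section \ref{hodge} we combine this with the invariance of the second Chern class under $\Hdg(T)$, and obtain Clifford relations in $\fg$. Section \ref{weights} spreads these relations by Galois conjugation and proves Theorem \ref{main}. Theorem \ref{general} and Corollary \ref{consequences} are proved in Section \ref{nonsimple}.

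\section{Reflexive sheaves}
\label{reflexive}

\begin{sect}
\label{facts}
We use the following facts about complex manifolds. A saturated subsheaf of a reflexive sheaf is reflexive. A reflexive sheaf of rank $1$ is a line bundle. Homomorphisms between reflexive sheaves extend across analytic subsets of codimension $\ge2$ \cite[Ch. V]{Kobayashi}. Line bundles extend across analytic subsets of codimension $\ge3$, by the exponential sequence and \cite{Scheja}.

Let us call a nonzero torus {\sl admissible} if its composition factors have dimension $\ge3$ and none of them is an abelian variety. By a theorem of Ueno \cite[Theorem 10.9]{Ueno}, an irreducible analytic subset $Z$ of a torus $T$ is stable under a subtorus $S$ such that $Z/S$ is projective. A translate of $Z/S$ then generates an abelian subvariety of $T/S$. If $T$ is admissible, it follows that $Z$ is a translate of $S$.

Hence every proper analytic subset of an admissible torus has codimension $\ge3$, and is finite if the torus is simple. In particular, there are no divisors, and a nonzero homomorphism between line bundles is an isomorphism.
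\end{sect}

Consider the following property of $T$.
\begin{itemize}
\item[(L)] For every reflexive sheaf $E\ne0$ there are $n$ and a line bundle $L$ with $\Hom(L,[n]^*E)\ne0$.
\end{itemize}
The next argument is essentially that of \cite[Appendix]{Voisin} and \cite[Proposition 3.3]{Vtori}.

\begin{lem}
\label{triangular}
An admissible torus has property {\rm(L)} if and only if all its reflexive sheaves are potentially triangular.
\end{lem}

\begin{proof}
One direction is clear. Assume (L), and use induction on the rank of a reflexive sheaf $E\neq 0$. Since $[n]$ is \'etale, we may replace $E$ by $[n]^*E$. Saturating the image of a line bundle, we get an exact sequence
$$0\to L\to E\to Q\to0$$
with $L$ a line bundle and $Q$ torsion free. By induction, $Q^{**}$ is potentially triangular. The support of $Q^{**}/Q$ has codimension $\ge3$, so
$$\mathcal{E}xt^1(Q,L)\cong\mathcal{E}xt^2(Q^{**}/Q,L)=0.$$
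The sequence therefore splits locally. Hence $Q$ is reflexive, $Q=Q^{**}$, and $E$ is potentially triangular.
\end{proof}

\begin{lem}
\label{finite}
Let $E$ be a vector bundle on an admissible torus. Then $\Hom(L,E)\ne0$ for only finitely many isomorphism classes of line bundles $L$.
\end{lem}

\begin{proof}
Choose a subsheaf $D=L_1\oplus\dots\oplus L_k$ of $E$, with line bundles $L_i$ and $k$ as large as possible. Let $D'$ be its saturation. The map $\det D\to\det D'$ is nonzero, hence an isomorphism. So $D=D'$ outside codimension $2$, and therefore everywhere. By maximality, a nonzero map $L\to E$ lands in $D'=D$. Thus $L\cong L_i$ for some $i$.
\end{proof}

\section{Curvature forms}
\label{curvature}

\begin{sect}
In this section $T$ is simple and admissible, and $E$ is a reflexive sheaf of rank $r\ge1$ that has no nonzero subsheaves of smaller rank. It is locally free on the complement $T^0$ of a finite set.

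Fix a Euclidean inner product on $V$ for which $J$ is orthogonal. For operators on $V$ put $\langle A,A'\rangle=\tr(A^{\top}A')$. We identify a skew-symmetric operator $A$ with the $2$-form $\langle Ax,y\rangle$. Then $J$ is a K\"ahler form $\omega$, and $A$ is primitive of type $(1,1)$ if and only if
\begin{equation}
\label{primitive}
AJ=JA,\qquad\langle A,J\rangle=0.
\end{equation}

The sheaf $E$ is $\omega$-stable. By the theorem of Bando and Siu \cite[Theorem 3]{BS}, its restriction to $T^0$ has a Hermite--Einstein metric with square integrable curvature. This metric solves a real analytic elliptic system, so it is real analytic \cite{Morrey}.

Let $F$ be the trace-free part of the curvature. It is a $2$-form with values in the bundle $\su(E)$ of trace-free skew-Hermitian endomorphisms. A {\sl component} of $F$ is a real $2$-form on $V$ obtained by applying a linear functional to the value of $F$ at some point. All components satisfy \eqref{primitive}. Let $\mathcal A\subset\End_{\BR}(V)$ be the algebra of operators that commute with all components of $F$. It contains $J$ and is closed under transposition.

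Let $\nabla$ be the connection on $\su(E)$. View vectors of $V$ as constant vector fields, and let $(b_i)$ be an orthonormal basis of $V$. Then
\begin{gather}
[\nabla_u,\nabla_v]s=[F(u,v),s],\label{comm}\\
\nabla_wF(u,v)=\nabla_uF(w,v)-\nabla_vF(w,u),\label{bianchi}\\
\sum_i\nabla_{b_i}F(b_i,v)=0.\label{YM}
\end{gather}
Here \eqref{bianchi} is the Bianchi identity, and the Yang--Mills equation \eqref{YM} follows from it and \eqref{primitive}.
\end{sect}

\begin{lem}
\label{flat}
If $F=0$, then $\Hom(L,[r]^*E)\ne0$ for some line bundle $L$.
\end{lem}

\begin{proof}
The projective bundle of $E$ on $T^0$ is given by a homomorphism from $\pi_1(T^0)=\Lambda$ to $\mathrm{PU}(r)$. Commutators of lifts to $\mathrm U(r)$ form a bimultiplicative pairing with values in the $r$th roots of unity. So the lifts of elements of $r\Lambda$ commute and have a common eigenline. This gives a holomorphic line subbundle of $[r]^*E$ outside a finite set. The line bundle and its map to $[r]^*E$ extend by \ref{facts}.
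\end{proof}

\begin{lem}
\label{parallel}
If all the sections $F(u,v)$ are parallel, then $F=0$.
\end{lem}

\begin{proof}
A parallel endomorphism is holomorphic, and extends to an endomorphism $\psi$ of $E$. For an eigenvalue $\lambda$ of $\psi$, the kernel of $\psi-\lambda$ has positive rank, hence rank $r$. So $\psi$ is a scalar. Since $F(u,v)$ is trace-free, it vanishes.
\end{proof}

\begin{sect}
Let $P$ be a subbundle of $\su(E)$ that is preserved by $\nabla$. By \eqref{comm}, the components of its curvature $R$ are linear combinations of those of $F$; for $P=\su(E)$ the two families have the same span. Let $R_\alpha$ be the components of $R$ in an orthonormal frame of $\so(P)$. Let $\delta_P\in\wedge^4V^*$ be the average over $T$ of the integrable form
$$\theta=\frac12\sum_\alpha R_\alpha\wedge R_\alpha.$$
It has type $(2,2)$. For skew-symmetric operators $X,Y$ put
$$B_P(X,Y)=\sum_{i,j}\delta_P(b_i,Xb_i,b_j,Yb_j).$$
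This does not depend on the orthonormal basis.
\end{sect}

\begin{lem}
\label{delta}
The form $\delta_P$ is a real multiple of a rational Hodge class. The number $B_P(X,Y)$ is the average over $T$ of
\begin{equation}
\label{B}
\sum_\alpha\Big(\langle R_\alpha,X\rangle\langle R_\alpha,Y\rangle-2\langle R_\alpha X,YR_\alpha\rangle\Big).
\end{equation}
In particular, $B_P(J,J)$ is the average of $-2\sum_\alpha|R_\alpha|^2$, and $\delta_P=0$ implies $R=0$.
\end{lem}

\begin{proof}
Up to a constant, $\theta$ is the first Pontryagin form of $P$. Since $g\ge3$, we have $\HH^4(T^0,\BQ)=\HH^4(T,\BQ)$. So the class of $\theta$ is represented by a constant form $\delta'$ that is a real multiple of a rational one.

Let $\eta$ be a constant $(2g-4)$-form. Near each point $p\notin T^0$ write $\eta=d\beta_p$, where the coefficients of $\beta_p$ are linear and vanish at $p$. Take cutoff functions $\chi_{p,\epsilon}$ that equal $1$ near $p$, are supported in the $\epsilon$-ball about $p$, and have gradient $O(1/\epsilon)$. The closed forms
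$$\eta_\epsilon=\eta-\sum_pd(\chi_{p,\epsilon}\beta_p)$$
are uniformly bounded and have compact support in $T^0$. Hence $\int\theta\wedge\eta_\epsilon=\int\delta'\wedge\eta$. Letting $\epsilon\to0$, we get $\int\theta\wedge\eta=\int\delta'\wedge\eta$ for all $\eta$, that is, $\delta_P=\delta'$.

For a $2$-form $A$ we have
$$\tfrac12(A\wedge A)(x,y,z,w)=A(x,y)A(z,w)-A(x,z)A(y,w)+A(x,w)A(y,z).$$
Substitute $(b_i,Xb_i,b_j,Yb_j)$ and sum over $i,j$. The first term gives $\langle A,X\rangle\langle A,Y\rangle$, and each of the other two gives $-\langle AX,YA\rangle$. This proves \eqref{B}. The last assertion follows from \eqref{primitive}.
\end{proof}

\begin{lem}
\label{liouville}
Let $W$ be a nonzero proper real subspace of $V$, with orthonormal basis $(w_i)$. Let $s$ be a smooth square integrable section of $\su(E)$ over $T^0$ with $\sum_i\nabla_{w_i}^2s=0$. Then $\nabla_ws=0$ for all $w\in W$.
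\end{lem}

\begin{proof}
For almost all $x\in T$ the leaf $x+W$ lies in $T^0$. For such $x$, the function $w\mapsto|s(x+w)|^2$ on $W$ has Laplacian $2\sum_i|\nabla_{w_i}s|^2$. Its mean over the unit ball is therefore at least $|s(x)|^2$, with equality only if the Laplacian vanishes on the ball. As functions of $x$, the two sides of this inequality have the same finite integral over $T$. So equality holds almost everywhere, and the lemma follows by continuity.
\end{proof}

The proof of the next statement is modelled on the de Rham decomposition of holonomy. The simplicity of $T$ enters here.

\begin{prop}
\label{nosplit}
If $F\ne0$, then every symmetric operator in $\mathcal A$ is a scalar.
\end{prop}

\begin{proof}
Otherwise there is an orthogonal decomposition $V=V'\oplus V''$ into nonzero real subspaces with $F(V',V'')=0$. Let $\mathcal S$ be the real span of the sections
$$\nabla_{u_1}\cdots\nabla_{u_k}F(u,v),\qquad k\ge0,\quad u_1,\dots,u_k,u,v\in V'.$$
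Let $w\in V''$. By \eqref{bianchi}, $\nabla_w$ kills $F(u,v)$ for $u,v\in V'$. By \eqref{comm}, it commutes with $\nabla_u$ for $u\in V'$. So $\nabla_w$ kills $\mathcal S$, and $\mathcal S$ is stable under $\nabla_y$ for all $y\in V$.

Let $P_x$ be the space of values at $x$ of the sections in $\mathcal S$. For $s\in\mathcal S$, the parallel transport of $s(x+\tau y)$ to $x$ along a segment is real analytic in $\tau$. Its Taylor coefficients $\nabla_y^ks(x)/k!$ lie in $P_x$. So parallel transport along segments in $T^0$ identifies the spaces $P_x$. They form a subbundle $P$ preserved by $\nabla$.

Since $\nabla_w$ kills $\mathcal S$ for $w\in V''$, the curvature $R$ of $P$ satisfies $R(w,\cdot)=0$. Hence $V''$ lies in the subspace of vectors whose contraction with $\delta_P$ is zero. By Lemma \ref{delta}, that subspace is rational and $J$-stable. As $T$ is simple, it equals $V$. Thus $\delta_P=0$, and $P$ is flat.

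Let $(w_i)$ be an orthonormal basis of $V'$, and let $u,v\in V'$. Equation \eqref{YM} becomes $\sum_i\nabla_{w_i}F(w_i,v)=0$. Covariant derivatives commute on sections of $P$, so \eqref{bianchi} gives
$$\sum_i\nabla_{w_i}^2F(u,v)=\nabla_u\sum_i\nabla_{w_i}F(w_i,v)-\nabla_v\sum_i\nabla_{w_i}F(w_i,u)=0.$$
By Lemma \ref{liouville}, $F(u,v)$ is parallel along $V'$. It is also parallel along $V''$, so it is parallel. By symmetry, the same holds for $u,v\in V''$. Lemma \ref{parallel} now gives $F=0$, a contradiction.
\end{proof}

\section{Hodge groups}
\label{hodge}

\begin{sect}
In this section and the next, $T$ satisfies the hypotheses of Theorem \ref{main}. By Lemma \ref{triangular}, property (L) fails for some reflexive sheaf. Let $E$ be a saturated subsheaf of it of least positive rank. Then $E$ is as in Section \ref{curvature}, and by Lemma \ref{flat} we have $F\ne0$ for every choice of inner product.

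The connected group $G=\Hdg(T)$ acts faithfully and irreducibly on $\Lambda\otimes\BQ$, so it is reductive. By Mostow's theorem \cite{Mostow}, there is an inner product on $V$ for which $G(\BR)$ is closed under transposition. Every compact subgroup of $G(\BR)$ is conjugate to a group of orthogonal operators, so we may assume that $J$ is orthogonal. Fix this inner product and write
$$\fg=\fk\oplus\fp,\qquad\fp=\fp^+\oplus\fp^-.$$
Here $\fk$ and $\fp$ consist of the skew-symmetric and the symmetric elements, while $\fp^+$ commutes with $J$ and $\fp^-$ anticommutes with $J$. Let $\fk_J$ be the ideal of $\fk$ generated by $J$.

Put $\delta=\delta_{\su(E)}$ and $B=B_{\su(E)}$. By Lemma \ref{delta}, the form $\delta$ is $G$-invariant.
\end{sect}

The argument for part (ii) below is Verbitsky's rotation of complex structures \cite{Vhyper}; see also Mu\~noz \cite{Munoz}.

\begin{prop}
\label{clifford}
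\begin{itemize}
\item[(i)] The square of every element of $\fp^+$ is a scalar.
\item[(ii)] Either $\fk_J=\BR J$, or $\mathcal A$ is the quaternion algebra $\BH$ and $\fk_J$ is the space of pure quaternions.
\item[(iii)] In the latter case, no nonzero element of $\fp$ commutes with $\fk_J$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $a\in\fp^+$, and let $x,y$ be eigenvectors of $a$ with eigenvalues $\lambda,\mu$. Since $a$ commutes with $J$ and kills $\delta$,
\begin{equation}
\label{weightzero}
(\lambda+\mu)\,\delta(x,Jx,y,Jy)=0.
\end{equation}
Let $\Pi$ be the orthogonal projector onto an eigenspace of $a^2$, and put $\Pi'=1-\Pi$. Computing in an eigenbasis of $a$, we get $B(J\Pi,J\Pi')=0$ from \eqref{weightzero}.

If $A$ satisfies \eqref{primitive}, then $\langle A,J\Pi'\rangle=-\langle A,J\Pi\rangle$, and its contribution to \eqref{B} is
$$-\langle A,J\Pi\rangle^2-2|\Pi'A\Pi|^2.$$
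Hence $\Pi'A\Pi=0$ for all components $A$ of $F$, which means that $\Pi\in\mathcal A$. By Proposition \ref{nosplit}, $\Pi=1$.

(ii) Let $J'=kJk^{-1}$, with $k$ in the connected group $\exp(\fk)$. Since $k$ is orthogonal and fixes $\delta$, we have $B(J',J')=B(J,J)$. For $X=Y=J'$, the contribution of $A$ to \eqref{B} is
$$\langle A,J'\rangle^2+|[A,J']|^2-2|A|^2.$$
Comparing with Lemma \ref{delta}, we get $J'\in\mathcal A$. The operators $J'$ span $\fk_J$, so $\fk_J\subset\mathcal A$.

By Proposition \ref{nosplit}, $x^{\top}x$ is a positive scalar for every nonzero $x\in\mathcal A$. So $\mathcal A$ is a real division algebra containing $J$, that is, $\BC$ or $\BH$. The Lie algebra $\fk_J$ consists of pure imaginary elements. The pure quaternions contain no two-dimensional Lie subalgebra, and (ii) follows.

(iii) Suppose that $a\in\fp$ is nonzero and commutes with $\BH$. By (i) we may assume $a^2=1$. Since $a$ is trace-free, both eigenspaces $V_\pm$ are nonzero. Let $\Pi_\pm$ be the projectors onto them. By \eqref{weightzero}, $B(J\Pi_\pm,J\Pi_\pm)=0$.

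Conjugation by a unit quaternion that anticommutes with $J$ fixes every component $A$ of $F$ and changes the sign of $J\Pi_\pm$. So $\langle A,J\Pi_\pm\rangle=0$, and the contribution of $A$ to \eqref{B} is $-2|\Pi_\pm A\Pi_\pm|^2$. Hence
$$F(V_+,V_+)=F(V_-,V_-)=0.$$
Let $u\in V_+$ and $v\in V_-$, and let $(w_i)$ be an orthonormal basis of $V_+$. Equations \eqref{comm}--\eqref{YM} now give
$$\sum_i\nabla_{w_i}^2F(u,v)=\sum_i\nabla_{w_i}\nabla_uF(w_i,v)=\nabla_u\sum_i\nabla_{w_i}F(w_i,v)=0.$$
By Lemma \ref{liouville}, $F(u,v)$ is parallel along $V_+$. By symmetry it is parallel along $V_-$. This contradicts Lemma \ref{parallel}.
\end{proof}

In each of the two cases of Proposition \ref{clifford}(ii), we now construct an ideal $\fn\cong\so(U)$ of $\fg$. We write $\fn'$ for its orthogonal complement with respect to the trace form. Note that $X\in\fg$ acts on $2$-forms by $A\mapsto-X^{\top}A-AX$.

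\begin{sect}
\label{case1}
{\bf Case 1: $\fk_J$ is the space of pure quaternions.}
We have $\End_{\BR}(V)=\BH\otimes\mathcal C$, where $\mathcal C$ is the centralizer of $\BH$. The $\fk_J$-module $\fp$ has no invariants, so $\fp=\fk_J\otimes Q$ for a subspace $Q\subset\mathcal C$. The elements of $Q$ are skew-symmetric, and $\fp^+=JQ$. By Proposition \ref{clifford}(i), the map $q\mapsto q^2$ is a negative definite quadratic form on $Q$.

Let $U=\BR^3\oplus Q$, where $\BR^3$ is positive definite with orthonormal basis $u_1,u_2,u_3$. Put $z=u_1u_2u_3$. The algebra $C^+(U)$ is the tensor product of $C^+(\BR^3)\cong\BH$ and the Clifford algebra generated by the elements $zq$, which satisfy $(zq)^2=q^2$. So $C^+(U)$ acts on $V$, with $u_1u_2$ acting as $J$ and $zq$ as $q$. This action identifies the simple Lie algebra $\so(U)$ with the ideal
$$\fn=\fk_J+\fp+[\fp,\fp].$$
Thus $U$ has signature $(3,\dim Q)$, the ideal $\fn$ is generated by $J$, and $\fn'\subset\fk$.

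For $X\in\so(U)$, the transpose of $X$ is $-zXz^{-1}$. So $x\mapsto zx$ is an embedding of $\so(U)$-modules $U\to\wedge^2V^*$. It sends $u_3$ to $\omega$.
\end{sect}

\begin{sect}
\label{case2}
{\bf Case 2: $J$ is central in $\fk$.}
Both $\fk$ and $\fp^-$ kill $\omega$. If $\fp^+=0$, then $\omega$ is $G$-invariant, so it lies in $\NS(T)\otimes\BR$ and $T$ is an abelian variety. Hence $\fp^+\ne0$.

The space $[\fp^+,\fp^-]$ lies in $\fk$ and anticommutes with $J$, so it is zero. Therefore
$$\fn=\fp^++[\fp^+,\fp^+]$$
is an ideal of $\fg$. It commutes with $J$, and $\fn'\subset\fk+\fp^-$.

Let $U=\BR u\oplus\fp^+$, where $u^2=1$ and $\fp^+$ carries the quadratic form $a\mapsto-a^2$. Then $C^+(U)$ acts on $V$, with $ua$ acting as $a$, and this identifies $\so(U)$ with $\fn$. Thus $U$ has signature $(1,\dim\fp^+)$. The algebra $\fn$ is simple or one-dimensional, so it is generated as an ideal by any nonzero $a\in\fp^+$.

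For $X\in\so(U)$, the transpose of $X$ is $-uXu^{-1}$. So $x\mapsto J\cdot(ux)$ is an embedding of $\so(U)$-modules $U\to\wedge^2V^*$. It sends $u$ to $\omega$.
\end{sect}

In both cases $\fn'$ kills $\omega$ and commutes with $\fn$. We conclude:
\begin{equation}
\label{vector}
\text{$\omega$ lies in a $\fg$-submodule of $\wedge^2V^*$ isomorphic to $U$, with $\fn'$ acting by zero.}
\end{equation}

\section{Weights and Galois conjugation}
\label{weights}

The group $\Aut(\BC)$ acts semi-linearly on $V_{\BC}=\Lambda\otimes\BC$ and on $\fg_{\BC}$. Put $f=J/\ib$, so that $f^2=1$. We will use Zarhin's description of the Hodge group \cite[Corollary 5.3]{Z}:
\begin{equation}
\label{generate}
\text{the Lie algebra $\fg_{\BC}$ is generated by the $\Aut(\BC)$-conjugates of $f$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1}. We choose an element $a$ with $a^2=1$ and a Cartan subalgebra $\ft\ni J$ of $\fg$.

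Suppose that $\fp^+\ne0$. Take $a\in\fp^+$ with $a^2=1$. Let $\ft'\ni J$ be a maximal abelian subalgebra of the centralizer of $a$ in $\fk$, and put $\ft=\BR a\oplus\ft'$. By Proposition \ref{clifford}(i), every element of $\fp^+$ that commutes with $a$ is a multiple of $a$. So $\ft$ is its own centralizer, and is a Cartan subalgebra.

Suppose that $\fp^+=0$. Then we are in Case 1 with $Q=0$, and $\fk_J$ is an ideal of $\fg=\fk$. Put $a=f$, and take any Cartan subalgebra $\ft\ni J$.

Let $\ft_{\BQ}$ be the set of elements of $\ft_{\BC}$ with rational eigenvalues. It is a $\BQ$-form of $\ft_{\BC}$ that contains $f$ and $a$, and the trace form is positive definite on it. Let $\rho_x$ denote the orthogonal reflection in a nonzero vector $x\in\ft_{\BQ}$.

Consider the semi-linear automorphisms $h\circ s$ of $V_{\BC}$, with $h\in G(\BC)$ and $s\in\Aut(\BC)$, that normalize $\ft_{\BC}$. Every $s$ occurs, because Cartan subalgebras of $\fg_{\BC}$ are conjugate. These automorphisms induce a group $\Gamma$ of isometries of $\ft_{\BQ}$. It contains the Weyl group, preserves spectra, and permutes both the roots and the weights of $V_{\BC}$.

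We claim that
\begin{equation}
\label{reflection}
\rho_a\in\Gamma\quad\text{or}\quad-\rho_a\in\Gamma.
\end{equation}
Indeed, if $\fp^+\ne0$, then complex conjugation fixes $a$ and acts as $-1$ on $\ib\ft'$, so it induces $-\rho_a$. If $\fp^+=0$, then $\rho_a$ is the Weyl reflection of the ideal $\fk_J$.

{\bf Step 2}. The orbit $\Gamma f$ spans $\ft_{\BQ}$. Indeed, its complex span is stable under the Weyl group, so it is the intersection of $\ft_{\BC}$ with the ideal that it generates. That ideal is stable under $\Aut(\BC)$ and contains $f$. By \eqref{generate}, it equals $\fg_{\BC}$.

{\bf Step 3}. Let $x\in\pm\Gamma a$, and let $y\in\ft_{\BQ}$ satisfy $y^2=1$. By \eqref{reflection}, $\rho_x\in\pm\Gamma$. So the operator $\rho_x(y)=y-2\tau x$, where $\tau=\tr(xy)/\tr(x^2)$, also has square $1$. Expanding the square gives $\tau xy=\tau^2$. Hence
$$\text{either $y$ is orthogonal to $x$, or $y=\pm x$.}$$
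It follows that $\pm\Gamma a=\{\pm e_1,\dots,\pm e_d\}$ with pairwise orthogonal $e_j$. By Step 2, some element of $\Gamma f$ is not orthogonal to $a$, and so equals $\pm a$. Therefore $e_1,\dots,e_d$ is a basis of $\ft_{\BQ}$, and we may assume that $e_1=f$.

The group $\Gamma$ acts by signed permutations of this basis, transitively on the indices. By \eqref{reflection}, $\pm\Gamma$ contains all sign changes, and $\Gamma$ contains all changes of an even number of signs.

Define linear forms $\eps_j$ by $\eps_j(e_j)=2$ and $\eps_j(e_k)=0$ for $k\ne j$. Since $e_j^2=1$, the set $\Omega$ of weights of $V_{\BC}$ consists of forms
\begin{equation}
\label{cube}
\tfrac12(\pm\eps_1\pm\dots\pm\eps_d).
\end{equation}
It is stable under even sign changes, so $|\Omega|$ is $2^{d-1}$ or $2^d$.

{\bf Step 4}. The reflection in a root is a signed permutation of the $e_j$, so the root is proportional to some $\eps_j$ or $\eps_j\pm\eps_k$. Every root is also a difference of two weights \eqref{cube}. So it has the form $\pm\eps_j$ or $\pm\eps_j\pm\eps_k$. The set of roots is stable under $\pm\Gamma$, hence under all sign changes.

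Call $j$ and $k$ equivalent if $j=k$ or $\eps_j-\eps_k$ is a root. Invariance under the Weyl group shows that this is an equivalence relation. By transitivity of $\Gamma$, all classes have the same size, and either all $\eps_j$ are roots or none is.

Thus $\fg_{\BC}$ is a direct sum of ideals isomorphic to $\so(N,\BC)$ for a single $N\ge2$, one for each class. The standard representation of such an ideal has nonzero weights $\pm\eps_j$, with $j$ in the class. The ideal is generated by any one of the corresponding $e_j$. By \eqref{cube}, it acts on $V_{\BC}$ through spin or half-spin representations. Complex conjugation sends each $e_j$ to $\pm e_j$, so it preserves these ideals. We obtain
$$\fg=\fg_1\oplus\dots\oplus\fg_t,\qquad J\in\fg_1,$$
where each $\fg_i$ is a real form of $\so(N,\BC)$ that is closed under transposition.

{\bf Step 5}. We prove (i). The ideal $\fn$ is generated by $J$ in Case 1 and by $a$ in Case 2. So it is one of the $\fg_i$, and $\dim U=N$.

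In Case 1 we have $\fn=\fg_1$, and we put $U_1=U$. The other $\fg_i$ lie in $\fk$. So they are compact, and $\fg_i=\so(U_i)$ with $U_i$ negative definite.

In Case 2 we have $J\notin\fn$, because $\fn$ commutes with $J$ and is simple or equal to $\BR a$. Say $\fn=\fg_2$, and put $U_2=U$. For $i\ge3$, the ideal $\fg_i$ lies in $\fk+\fp^-$ and commutes with $J$, so it is compact and we choose $U_i$ as before.

It remains to identify $\fg_1\subset\fk+\fp^-$. The centralizer of $J$ in it is $\fg_1\cap\fk$. Identify the compact form $(\fg_1\cap\fk)+\ib(\fg_1\cap\fp)$ with $\so(\BR^N)$ through the standard representation. Since $f=e_1$, we have $J=u_1u_2$ for two orthonormal vectors. Hence $\fg_1=\so(U_1)$ with
$$U_1=\BR u_1\oplus\BR u_2\oplus\ib\,\{u_1,u_2\}^{\perp},$$
a space of signature $(2,N-2)$.

In both cases all the conditions of Definition \ref{KS} hold.

{\bf Step 6}. We prove (ii). All weights \eqref{cube} have the same length. So the weights of a simple submodule of $V_{\BC}$ form one orbit of the Weyl group, and each has multiplicity one in that submodule. If $W_1,\dots,W_l$ represent the isomorphism classes of simple submodules, then $\sum_i\dim W_i=|\Omega|$.

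Let $\mathcal B\subset\End(\Lambda\otimes\BQ)$ be the associative algebra generated by the rational Lie algebra of $G$. It has the faithful simple module $\Lambda\otimes\BQ$. So $\mathcal B$ is simple, and $2g$ divides $\dim\mathcal B$. By simplicity, all factors of $\mathcal B\otimes\BC=\prod_i\End(W_i)$ have the same dimension $w^2$. Then $lw=|\Omega|$ is a power of $2$, and so is $\dim\mathcal B=lw^2$. Hence $g$ is a power of $2$.

We also get $6\le2g\le|\Omega|^2\le4^d$, so $d\ge2$.

{\bf Step 7}. We prove (iii). Put $e=f$ in Case 1 and $e=a$ in Case 2. By \ref{case1} and \ref{case2}, the only nonzero eigenvalues of $e$ on $U_{\BC}$ are $2$ and $-2$, each with multiplicity one. Up to sign, the Weyl conjugates of $e$ are the $e_j$ that lie in $\fn_{\BC}$. So every nonzero weight of $U_{\BC}$ is one of the $\pm\eps_j$.

Let $H_{\BC}$ be the sum of all $\fg_{\BC}$-submodules of $\HH^2(T,\BC)$ whose weights lie in $\{0,\pm\eps_1,\dots,\pm\eps_d\}$. This set is $\Gamma$-stable, so $H_{\BC}$ is stable under $\Aut(\BC)$. Hence it is the complexification of a rational Hodge substructure $H$. By \eqref{vector}, it contains $\omega$. Since $T$ is not an abelian variety, $H$ does not consist of Hodge classes, so $H^{2,0}\ne0$.

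Suppose that $H^{2,0}=\HH^{2,0}(T)$. Let $\chi_1,\dots,\chi_g$ be the weights of $\HH^{1,0}(T)$, listed with multiplicities. For $k\ne l$, the weight $\chi_k+\chi_l$ of $\HH^{2,0}(T)$ is nonzero on $e_1=f$. It must therefore be $\pm\eps_1$, and so
$$\chi_k(e_2)=-\chi_l(e_2)\qquad\text{for all }k\ne l.$$
This is impossible, since $g\ge3$ and $\chi_k(e_2)=\pm1$. Thus $T$ is not $2$-simple.
\end{proof}

\section{The non-simple case and applications}
\label{nonsimple}

\begin{prop}
\label{extension}
Let $T$ be an admissible torus and $T'$ a nonzero proper subtorus. If $T'$ and $T''=T/T'$ have property {\rm(L)}, then so does $T$.
\end{prop}

\begin{proof}
Let $\pi:T\to T''$ be the quotient map and $T_x$ its fibre over $x$. The map $[n]$ sends $T_x$ to $T_{nx}$; after a compatible choice of origins, this is $[n]$ on $T'$. Let $E\ne0$ be a reflexive sheaf on $T$. We may replace $E$ by $[n]^*E$ at any stage.

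{\bf Step 1}. Locally, $E$ is the kernel of a map between free sheaves. By generic flatness, so is its restriction to almost every fibre. Such a restriction is reflexive, hence locally free by Lemma \ref{triangular}. So the locus where $E$ is not locally free maps onto a proper analytic subset of $T''$. Let $Y$ be the complement of this subset. By \ref{facts}, $T''\setminus Y$ has codimension $\ge3$.

{\bf Step 2}. For $\alpha\in\NS(T')$, consider the pairs $(x,L)$, where $x\in Y$ and $L$ is an isomorphism class of line bundles of class $\alpha$ on $T_x$. They form a holomorphic fibre bundle over $Y$ with compact fibre $\Pic^\alpha(T')$, and locally over $Y$ there is a Poincar\'e bundle. By semicontinuity, the pairs with $\Hom(L,E|_{T_x})\ne0$ form a closed analytic subset $\Sigma_\alpha(E)$. By Lemma \ref{finite}, it is finite over $Y$.

Since $T'$ has property (L), the images of the countably many spaces $\Sigma_\alpha([n]^*E)$, composed with $[n]$, cover $Y$. By Baire's theorem, after replacing $E$ we may assume that some $\Sigma_\alpha(E)$ maps onto $Y$.

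Normalize an irreducible component that maps onto $Y$. Its branch locus is empty or a divisor in $Y$, by purity. A divisor would extend to $T''$ by the Remmert--Stein theorem, so the covering is unramified. Since $\pi_1(Y)=\pi_1(T'')$, it acquires a section after pull-back by some $[n]$. Replacing $E$ again, we obtain a holomorphic family $(L_x)_{x\in Y}$ of line bundles on the fibres with
$$\Hom(L_x,E|_{T_x})\ne0.$$

{\bf Step 3}. Over a small open subset of $Y$, this family is given by a line bundle $\mathcal L$. The sheaf $\pi_*(E\otimes\mathcal L^{-1})$ is torsion free of some rank $k\ge1$, which does not depend on the open subset. Two choices of $\mathcal L$ are isomorphic locally over $Y$, and the isomorphism is unique up to a unit on the base. Units act trivially on
$$\mathcal L^{k}\otimes\pi^*\det\pi_*(E\otimes\mathcal L^{-1}).$$
So these line bundles glue to a line bundle $D$ on $\pi^{-1}(Y)$ with $D|_{T_x}\cong L_x^k$. It extends to $T$ by \ref{facts}.

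Since $c_1([k]^*D)=k^2c_1(D)$ and $\Pic^0(T)$ is divisible, we can write $[k]^*D=K^k$ for a line bundle $K$. On a fibre $T_y$ with $ky\in Y$, the bundles $K$ and $[k]^*L_{ky}$ differ by a line bundle of order dividing $k$. That difference is killed by a further pull-back by $[k]$. So, after replacing $E$ by $[k^2]^*E$ and $K$ by $[k]^*K$, we may assume that $\Hom(K|_{T_x},E|_{T_x})\ne0$ for general $x$.

{\bf Step 4}. The sheaf $\mathcal G=\pi_*(E\otimes K^{-1})$ is torsion free of positive rank. Since $T''$ has property (L), there are $n$ and a nonzero map $M\to[n]^*\mathcal G^{**}$ from a line bundle $M$. It gives a nonzero map
$$\pi^*M\otimes[n]^*K\to[n]^*E$$
outside a subset of codimension $\ge2$. This map extends, because $E$ is reflexive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{main}, every composition factor of $T$ has property (L). By Proposition \ref{extension} and induction on the number of factors, so does $T$. Now apply Lemma \ref{triangular}.
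\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
(i) The topological Chern character of coherent sheaves is additive in exact sequences \cite{AH}. Since $T$ is simple, a sheaf $E$ differs from $E^{**}$ by sheaves with finite support, whose Chern characters lie in $\HH^{2g}(T,\BQ)$. By Theorem \ref{general}, $E^{**}$ is a vector bundle, and
$$[n]^*\mathrm{ch}(E^{**})=\sum_i\exp c_1(L_i)$$
for some $n$ and some line bundles $L_i$. As $[n]^*$ is a nonzero scalar in each degree, all Chern classes of $E$ lie in the stated subalgebra. Conversely, that subalgebra is spanned by the Chern classes of direct sums of line bundles and of the structure sheaf of a point.

(ii) Let $\psi:E\to\mathcal O_T$ be a nonzero map from a vector bundle. Filter some $[n]^*E$ with line bundle quotients, and take the first step on which $[n]^*\psi$ is nonzero. It gives a nonzero map from a line bundle to $\mathcal O_T$, which is an isomorphism by \ref{facts}. So $\psi$ is surjective.

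(iii) We use induction on $\dim X$, and may assume that $X$ is normal. Since $T$ has no divisors, the finite part of the Stein factorization of $\phi$ is unramified. After a base change by some $[n]$ and passage to a component, the general fibre of $\phi$ is therefore irreducible. If it is a point, we are done.

Otherwise, let $L$ be a relatively very ample line bundle on $X$. By Theorem \ref{general}, after another base change the torsion free sheaf $\phi_*L$ has a subsheaf of rank $1$. Its local sections cut out a nonempty divisor on the general fibre. Their common zero locus is thus a proper analytic subset of $X$ that maps onto $T$. Apply the induction hypothesis to a component of it that maps onto $T$.
\end{proof}

\end{document}
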